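\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\title{The singular Obata theorem by a quarter turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of I.~Mondello's theorem that an admissible stratified space $X$ of dimension $n$ has first non-zero eigenvalue $n$ exactly when it is the spherical suspension of an admissible stratified space. An eigenfunction with eigenvalue $n$ defines a Killing field on the suspension of $X$. This field preserves the eigenspaces of the Laplacian, and for that reason generates isometries. One of them sends a pole to the equator, and the theorem follows by comparing the tangent cones at the two points.
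\end{abstract}

\maketitle

\section*{Introduction}

Many rigidity theorems of Riemannian geometry are proved by finding a function with prescribed Hessian and following its gradient lines. This is the case for M.~Obata's characterization of the sphere \cite{Oba62}. On a singular space the gradient lines may run into the singular set, and this is the main obstacle to extending such theorems.

We deal here with compact stratified spaces. They consist of a dense Riemannian manifold of dimension $n$ and of singular strata of codimension at least two, near which the space resembles the product of a Euclidean ball and a cone. Such a space is called \emph{admissible} if its Ricci curvature is at least $n-1$ on the regular set and its cone angles in codimension two are less than $2\pi$. I.~Mondello showed in \cite{Mon17} that the first non-zero eigenvalue $\lambda_1$ of the Laplacian is then at least $n$, and she settled the case of equality in \cite{Mon18}. Our purpose is to give a simpler proof of the latter result.

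\begin{theorem*}[Singular Obata]
An admissible stratified space $(X^n,g)$ satisfies $\lambda_1(X)=n$ if and only if, for some admissible stratified space $(\hat X^{n-1},\hat g)$, it is isometric to the spherical suspension
\[
S(\hat X)=\Big(\Big[-\frac\pi2,\frac\pi2\Big]\times\hat X,\ dt^2+\cos^2(t)\,\hat g\Big).
\]
\end{theorem*}

The idea is to suspend $X$ itself. If $\Delta\varphi=n\varphi$ on $X$, then $a=\sin t$ and $b=\varphi\cos t$ behave on $S(X)$ like two coordinate functions on a round sphere, and $K=b\nabla a-a\nabla b$ is an infinitesimal rotation. On each eigenspace of the Laplacian $K$ acts as a matrix, whose exponential describes the flow. It follows that the flow consists of isometries, whether or not some trajectories meet the singular set. A quarter turn takes a pole, where the tangent sphere is $X$, to a point of the equator, where the tangent sphere is a suspension. So $X$ is a suspension.

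We know of two earlier proofs. The one in \cite{Mon18} first shows that the diameter is $\pi$, using a sharp Sobolev inequality and the work of D.~Bakry and M.~Ledoux \cite{BL96}. It then studies minimizing geodesics through singular points, and controls the gradient lines by a blow-up argument which uses the rigidity theorem in lower dimension. The other combines two results: stratified spaces as above are $RCD(n-1,n)$, by J.~Bertrand, C.~Ketterer, I.~Mondello and T.~Richard \cite{BKMR21}, and an Obata theorem holds for $RCD$ spaces, by C.~Ketterer \cite{Ket15}. This route rests on N.~Gigli's splitting theorem \cite{Gig13}; see \cite{GM23} for a general construction of warped products in that setting. Both proofs depend on a regularity estimate of K.~Akutagawa, G.~Carron and R.~Mazzeo \cite{ACM15}, which involves neither curvature nor rigidity. Apart from the basic properties of stratified spaces, this estimate is the only result on singular spaces that we quote. We need no diameter bound, no information on geodesics, no splitting theorem and no $RCD$ theory, and we never construct a metric on a level set.

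Several ingredients are borrowed. The Bochner argument of Section~\ref{sec:prel} is a variant of the one in \cite{Mon17} (see also \cite{Hon18}), included for completeness. Obtaining an isometry from an almost everywhere defined flow through its action on Sobolev functions is an idea from \cite{Gig13}. The fact that measure preserving flows avoid small sets goes back at least to M.~Aizenman \cite{Aiz78}. In the smooth case, S.~Gallot \cite{Gal79} studied Obata's equation by passing to the cone, and Killing fields of the form $b\nabla a-a\nabla b$ are well known, see \cite{HPW15}. That $\hat X$ is a tangent sphere of $X$ was observed in \cite{Mon18}. Our contribution is to reduce the theorem to the existence of a single isometry of $S(X)$, and to obtain this isometry from the finite-dimensional eigenspaces.

\section{Preliminaries}\label{sec:prel}

The setting is that of \cite{Mon18}; details can be found in \cite{ACM14,ACM15} and \cite[Section~1]{BKMR21}. A stratified space of dimension one is a circle. In dimension $n\ge2$ it is a compact space $X=\Omega\sqcup\Sigma$, where the regular set $(\Omega,g)$ is an open and dense smooth Riemannian $n$-manifold, and $\Sigma$ is a finite union of strata of dimensions $j\le n-2$. A point of a $j$-dimensional stratum has neighbourhoods $\mathbb B^j(\varepsilon)\times C_\varepsilon(Z)$ on which
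\begin{equation}\label{model}
g=dy^2+dr^2+r^2g_Z+O(\varepsilon^\alpha),\qquad \alpha>0.
\end{equation}
Here the \emph{link} $(Z,g_Z)$ of the stratum is a stratified space of dimension $n-j-1$, and $C_\varepsilon(Z)$ is the cone over $Z$ truncated at $r=\varepsilon$. When $j=n-2$, the length of the circle $Z$ is the \emph{cone angle}. As usual, spaces and links are connected.

Two properties follow from \eqref{model} by induction on the dimension. First, the regular part of $\mathbb B^j(\varepsilon)\times C_\varepsilon(Z)$ is connected, with intrinsic diameter $O(\varepsilon)$, so a curve can avoid a singular point by an arbitrarily short detour. Thus $\Omega$ is connected and $X$ is the metric completion of $(\Omega,g)$. Second, balls of radius $r\le 1$ have volume at most $Cr^n$, and the set $\{\dist(\cdot,\Sigma)\le r\}$ is covered by $Cr^{2-n}$ of them. The word \emph{isometry} will mean a distance preserving bijection.

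The space $W^{1,2}(X)$ is the completion of the Lipschitz functions for the norm $(\norm f_2^2+\norm{df}_2^2)^{1/2}$, and $C_0^\infty(\Omega)$ is dense in it. The Laplacian $\Delta\ge0$ is the self-adjoint operator associated with the form $\norm{df}_2^2$ on $W^{1,2}(X)$. Its spectrum is discrete \cite{ACM14}. Hence $L^2(X)$ is the orthogonal sum of the finite-dimensional eigenspaces $E_\lambda$, whose elements are smooth on $\Omega$, and
\begin{equation}\label{spectral}
W^{1,2}(X)=\Big\{\sum_\lambda f_\lambda\ :\ f_\lambda\in E_\lambda,\ \sum_\lambda(1+\lambda)\norm{f_\lambda}_2^2<\infty\Big\}.
\end{equation}

We will use the following standard cut-off functions.

\begin{lemma}\label{cutoff}
Let $X$ be a stratified space of dimension $n\ge2$.
\begin{itemize}
\item[(i)] There are Lipschitz functions $\rho_k\ge0$ with compact support in $\Omega$, increasing to $1$ on $\Omega$, such that $\int_X|d\rho_k|^2h\to0$ for every $h\ge0$ which satisfies $\int_{B(x,r)}h\le Cr^n|\ln r|$ for all $x$ and all small $r$.
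\item[(ii)] If $f\in C^\infty(\Omega)$ solves $\Delta f=\lambda f$ on $\Omega$, and $f,df\in L^2$, then $f\in E_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\Sigma\ne\emptyset$. Put $\ell=-\ln\dist(\cdot,\Sigma)$. For $k\geq 2$, let $\rho_k$ be $1$ where $\ell\le k$, $0$ where $\ell\ge k^2$, and $2-\ln\ell/\ln k$ in between. On the shell $\{i\le\ell\le i+1\}$ we have $|d\rho_k|\le e^{i+1}/(i\ln k)$. By the covering property, the integral of $h$ over this shell is $O(ie^{-2i})$. Therefore, for large $k$,
\[
\int_X|d\rho_k|^2h\le\frac{C'}{(\ln k)^2}\sum_{i=k}^{k^2}\frac1i\longrightarrow0 .
\]

(ii) Let $f_M$ be the truncation of $f$ at $\pm M$. By (i) with $h=1$, the Lipschitz functions $\rho_kf_M$ tend to $f_M$ in the Sobolev norm, and $f_M$ tends to $f$ as $M\to\infty$. So $f\in W^{1,2}(X)$. The equation holds weakly on $X$ because $C_0^\infty(\Omega)$ is dense.
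\end{proof}

\subsection*{Tangent cones and suspensions}

The cone $C(Z)$ over a stratified space $Z$ carries the metric $dr^2+r^2g_Z$ and is pointed at its vertex. The polar coordinates $(\xi,r)=(R\sin t,R\cos t)$ give a pointed isometry
\begin{equation}\label{polar}
\R\times C(Z)=C(S(Z)).
\end{equation}
A pointed cone determines its base up to isometry. Indeed, the distance between the points $(1,z)$ and $(1,z')$ of its unit sphere is $2\sin\big(\frac12\min\{\dist(z,z'),\pi\}\big)$, see \cite[Section~3.6]{BBI01}. This determines the lengths of curves in $Z$, and hence its distance.

The \emph{tangent cone} $T_xX$ is the pointed Gromov--Hausdorff limit of the rescalings $(X,\varepsilon^{-2}g,x)$ as $\varepsilon\to0$. It is $\R^n$ at a regular point and $\R^j\times C(Z)$ at a singular one. By \eqref{polar} we have $T_xX=C(S_x)$ for a stratified space $S_x$ of dimension $n-1$, the \emph{tangent sphere} at $x$.

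The suspension $Y=S(X)$, with the metric $\bar g=dt^2+\cos^2(t)g$, is a stratified space of dimension $n+1$. Each stratum of $X$, multiplied by $(-\frac\pi2,\frac\pi2)$, is a stratum of $Y$ with the same link, as one sees by taking $r\cos t$ as radial variable in \eqref{model}. The two poles $t=\pm\frac\pi2$ have link $X$, since $\bar g=dr^2+\sin^2(r)g$ for $r=\frac\pi2-|t|$. Let $N$ be the pole $t=\frac\pi2$. As $\sin r\sim r$ at $N$, and $\cos t\to1$ at the equator $t=0$, we have
\begin{equation}\label{cones}
T_NY=C(X),\qquad T_{(0,x)}Y=\R\times T_xX=C(S(S_x)).
\end{equation}
On the regular set of $Y$, the formulas for warped products read
\begin{equation}\label{warped}
\begin{aligned}
\Ric_{\bar g}-n\bar g&=\Ric_g-(n-1)g,\\
\Delta_{\bar g}&=-\partial_t^2+n\tan(t)\,\partial_t+\cos^{-2}(t)\,\Delta_g .
\end{aligned}
\end{equation}

\subsection*{Admissible stratified spaces}

\begin{D}
A stratified space of dimension $n\ge2$ is \emph{admissible} if $\Ric_g\ge(n-1)g$ on $\Omega$ and all its cone angles are less than $2\pi$. A circle is admissible if its length is at most $2\pi$.
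\end{D}

For $n=1$ the singular Obata theorem only says that a circle with $\lambda_1=1$ has length $2\pi$, so from now on $n\ge2$.

If $X$ is admissible, then so are $S(X)$ and all the tangent spheres $S_x$. Indeed, no new cone angle appears in these spaces. The Ricci bound for $S(X)$ is given by \eqref{warped}. The one for $S_x$ expresses that the blow-up $C(S_x)$ has non-negative Ricci curvature on its regular set \cite[Lemma~1.1]{Mon17}.

The regularity estimate mentioned in the introduction is contained in \cite[Theorem~A and Proposition~4.1]{ACM15}. We state it for eigenfunctions, in the form recalled in \cite[Section~1.2]{Mon17}.

\begin{theorem}[Akutagawa--Carron--Mazzeo]\label{ACM}
Let $X^n$ be a stratified space with $\lambda_1(S_x)\ge n-1$ for all $x\in X$. For each eigenfunction $u$ of $\Delta$ there are $C,r_0>0$ such that
\[
\int_{B(x,r)}|du|^2\le Cr^n|\ln r|\qquad\text{for all }x\in X,\ 0<r<r_0 .
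\]
\end{theorem}

It allows one to integrate the Bochner formula.

\begin{prop}[Singular Lichnerowicz, \cite{Mon17}]\label{Lich}
Let $X^n$ be admissible. Then $\lambda_1(X)\ge n$, and every eigenfunction $u$ satisfies $\nabla du\in L^2$. If $u\in E_n$, then $\nabla du=-ug$ on $\Omega$.
\end{prop}

\begin{proof}
We have $\lambda_1(S_x)\ge n-1$ for all $x$. For $n=2$ this holds because $S_x$ is a circle of length at most $2\pi$, and for $n>2$ it holds by induction. Let $u\in E_\lambda$. By Theorem~\ref{ACM} and Lemma~\ref{cutoff}(i), the numbers $\eta_k=\norm{\,|d\rho_k|\,|du|\,}_2$ tend to zero. On $\Omega$, the Bochner formula gives
\[
|\nabla du|^2\le(\lambda-n+1)|du|^2-\tfrac12\Delta|du|^2 .
\]
Multiply by $\rho_k^2$, integrate the last term by parts and apply the Cauchy--Schwarz inequality:
\[
\norm{\rho_k\nabla du}_2^2\le(\lambda-n+1)\norm{\rho_kdu}_2^2+2\eta_k\norm{\rho_k\nabla du}_2 .
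\]
Thus $\norm{\rho_k\nabla du}_2$ is bounded, and in the limit $\norm{\nabla du}_2^2\le(\lambda-n+1)\lambda\norm u_2^2$. Since the trace of $\nabla du$ is $-\lambda u$, we obtain
\[
\Big\|\nabla du+\frac\lambda n ug\Big\|_2^2=\norm{\nabla du}_2^2-\frac{\lambda^2}n\norm u_2^2\le\frac{n-1}n\,\lambda(\lambda-n)\norm u_2^2 .
\]
All three assertions follow.
\end{proof}

\section{An extension theorem for Killing fields}

Let $K$ be a smooth Killing field on $\Omega$. For $s\in\R$, let $D_s\subset\Omega$ be the open set of points whose trajectory exists in $\Omega$ up to time $s$. The flow $\Phi_s\colon D_s\to D_{-s}$ is a diffeomorphism which preserves the tensor $g$, and hence the volume. We show that it also preserves the distance of $X$.

\begin{theorem}\label{Killing}
Let $X$ be an admissible stratified space, and let $K$ be a Killing field on $\Omega$ with $|K|$ and $|\nabla K|$ bounded. Then for every $s$ the set $D_s$ is dense, and $\Phi_s$ extends to an isometry of $X$.
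\end{theorem}

\begin{proof}
\emph{Step 1: $D_s$ has full measure.} Replacing $K$ by $-K$ if necessary, assume $s>0$. The trajectory of a point $x\in\Omega\setminus D_s$ has a lifetime $\tau(x)\le s$, and so it leaves every compact subset of $\Omega$. For $\psi\in C_0^\infty(\Omega)$ we therefore have $|\psi(x)|\le\int_0^{\tau(x)}|K\psi|(\Phi_\sigma x)\,d\sigma$. Integrating in $x$ and using the invariance of the volume, we get
\[
\int_{\Omega\setminus D_s}|\psi|\le\int_0^s\Big(\int_{D_\sigma}|K\psi|\circ\Phi_\sigma\Big)d\sigma\le s\norm K_\infty\norm{d\psi}_1 .
\]
Letting $\psi\to1$ in $W^{1,2}(X)$ gives $\vol(\Omega\setminus D_s)=0$. In particular $D_{s}$ and $D_{-s}$ are dense, and $Uf=f\circ\Phi_s$ defines a linear isometry of $L^2(X)$.

\smallskip
\emph{Step 2: $U$ preserves $W^{1,2}(X)$.} Let $u\in E_\lambda$. A Killing field commutes with the Laplacian, so $\Delta(Ku)=\lambda Ku$ on $\Omega$. Moreover $Ku\in L^2$, and by Proposition~\ref{Lich}
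\[
|d(Ku)|\le|K|\,|\nabla du|+|\nabla K|\,|du|\in L^2 .
\]
Lemma~\ref{cutoff}(ii) gives $Ku\in E_\lambda$. Thus $K$ induces an endomorphism $A$ of the finite-dimensional space $E_\lambda$. For $x\in D_s$, the function $\sigma\mapsto(e^{(s-\sigma)A}u)(\Phi_\sigma x)$ has zero derivative. Comparing its values at $s$ and at $0$, we find
\[
Uu=e^{sA}u\in E_\lambda .
\]
So $U$ preserves each eigenspace as well as the $L^2$ norm. By \eqref{spectral}, it preserves $W^{1,2}(X)$.

\smallskip
\emph{Step 3: $\Phi_s$ preserves the distance.} Fix $y\in D_s$ and let $f=\dist(\cdot,\Phi_sy)$. By Step~2, $Uf\in W^{1,2}(X)$. On the open set $D_s$, which has full measure, $Uf$ is continuous and $|d(Uf)|=|df|\circ\Phi_s\le1$ almost everywhere. A Sobolev function on the Riemannian manifold $\Omega$ with gradient bounded by $1$ has a representative which is $1$-Lipschitz for the length distance of $\Omega$, that is, for the distance of $X$. This representative equals $f\circ\Phi_s$ on $D_s$ by continuity. Hence
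\[
\dist(\Phi_sx,\Phi_sy)=f(\Phi_sx)-f(\Phi_sy)\le\dist(x,y)\qquad\text{for all }x\in D_s .
\]
The same holds for the inverse map $\Phi_{-s}$. So $\Phi_s$ is an isometry between two dense subsets of the complete space $X$, and it extends to an isometry of $X$.
\end{proof}

\begin{rem}
The condition on the angles enters in Step~2, and it cannot be dropped. On the double cover of $\mathbb S^2$ branched at the poles, the lift of a rotation field with horizontal axis satisfies Step~1. Its flow does not extend to isometries, since these would move a point of angle $4\pi$ to a smooth point.
\end{rem}

\section{Obata singular theorem}

\begin{theorem}[Singular Obata]\label{Obata}
Let $(X^n,g)$ be admissible. Then $\lambda_1(X)=n$ if and only if $X$ is isometric to $S(\hat X)$ for an admissible stratified space $\hat X$ of dimension $n-1$. In that case one can take for $\hat X$ a tangent sphere of $X$.
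\end{theorem}

\begin{proof}
Suppose that $X$ is isometric to $S(\hat X)$. By \eqref{warped}, with $n-1$ in place of $n$, and Lemma~\ref{cutoff}(ii), $\sin t$ is an eigenfunction of $S(\hat X)$ with eigenvalue $n$. An isometry preserves the volume, which is the Hausdorff measure, and the local Lipschitz constants of functions, so it preserves the spectrum. Proposition~\ref{Lich} then gives $\lambda_1(X)=n$.

Conversely, let $\varphi\in E_n$ be non-zero. By Proposition~\ref{Lich} we have $\nabla d\varphi=-\varphi g$, so $\varphi^2+|d\varphi|^2$ has zero differential on $\Omega$. We scale $\varphi$ so that
\[
\varphi^2+|d\varphi|^2=1 .
\]
In particular $\varphi$ is Lipschitz on $X$ and $|\varphi|\le1$.

\smallskip
\emph{Step 1: a Killing field on the suspension.} On the admissible space $(Y,\bar g)=S(X)$, consider the continuous functions
\[
a=\sin t,\qquad b=\varphi\cos t .
\]
On the regular set of $Y$ they satisfy
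\begin{equation}\label{gram}
|da|^2=1-a^2,\qquad|db|^2=1-b^2,\qquad\langle da,db\rangle=-ab,
\end{equation}
and \eqref{warped} gives $\Delta a=(n+1)a$ and $\Delta b=(n+1)b$. By Lemma~\ref{cutoff}(ii), they are eigenfunctions of $Y$ with eigenvalue $n+1=\dim Y$. Proposition~\ref{Lich}, applied to $Y$, yields $\nabla da=-a\bar g$ and $\nabla db=-b\bar g$. Put
\[
K=b\nabla a-a\nabla b .
\]
The Hessian terms cancel in the derivative of $K$, leaving
\[
\nabla_VK=db(V)\nabla a-da(V)\nabla b .
\]
Thus $\nabla K$ is skew-symmetric, so $K$ is a Killing field. Both $|K|$ and $|\nabla K|$ are bounded by \eqref{gram}.

\smallskip
\emph{Step 2: a quarter turn.} By Theorem~\ref{Killing}, the flow of $K$ at time $\pi/2$ extends to an isometry $F$ of $Y$. From \eqref{gram} we get $Ka=b$ and $Kb=-a$, so $b\circ\Phi_s=b\cos s-a\sin s$ on $D_s$. By density and continuity,
\[
b\circ F=-a\quad\text{on }Y .
\]
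At the pole $N$ this gives $b(F(N))=-1$. Hence $F(N)=(0,P)$ for a point $P\in X$ with $\varphi(P)=-1$. An isometry preserves pointed tangent cones, so by \eqref{cones}
\[
C(X)=T_NY\cong T_{(0,P)}Y=C(S(S_P)).
\]
Since a pointed cone determines its base, $X$ is isometric to $S(S_P)$. The tangent sphere $S_P$ is an admissible stratified space of dimension $n-1$, and the proof is complete.
\end{proof}

\end{document}
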